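\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\sq}{\square}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{Inertia of random matrices and $z$-measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

We study the $z$-measures on partitions with an arbitrary Jack
parameter $\theta>0$. For $\theta=1$ they come from harmonic analysis
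on the infinite symmetric group \cite{KOV}. In that case A.~Borodin and
G.~Olshanski computed their correlation functions \cite{BO1}, and
A.~Okounkov explained the answer by an action of $SL(2)$ on fermions
\cite{O}. For other $\theta$, see \cite{Ke,BO2}, the fermions are lost,
although Pfaffian formulas survive at $\theta=\frac12,2$ \cite{St}.
These measures are basic examples of discrete $\beta$-ensembles
\cite{BGG}, with $\beta=2\theta$, and their asymptotics closely
resemble those of random matrices \cite{DF,GH,X}. Our main result turns
this resemblance into an exact identity, which matches the rows of a
random partition with the times at which the eigenvalues of a matrix
random walk change sign.

\subsection{}

Here is a special case. Let $A$ be a positive definite real $N\times N$
matrix and let $g_1,g_2,\dots$ be independent centered Gaussian vectors
with covariance $\frac12 I$. Let $\tau_m$ be the last $j$ for which
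$$
A-g_1g_1^{T}-\dots-g_jg_j^{T}
$$
has at least $m$ positive eigenvalues. Then the numbers
$\lfloor(\tau_m-N+m)/2\rfloor$ form a partition, and it equals $\la$
with probability
$$
e^{-\tr A}\,C_\la(A)/|\la|!\,,
$$
where $C_\la$ is the zonal polynomial. If $A$ is itself a Wishart
matrix with scalar covariance, the partition is distributed by a
$z$-measure with $\theta=\frac12$.

The walk makes sense for every $\theta$. For $\theta=1/q$ it gives an
exact random matrix model, made of independent gamma variables, for the
$z$-measures with $z=N\theta$. For $\theta=p/q$ it gives the exact joint
law of all the numbers $\lfloor\la_m/p\rfloor$ (Theorem \ref{T3}). Both
statements are cases of an operator formula for all correlation
functions, valid for all real $\theta>0$ (Theorem \ref{T2}).

For every $\theta$, the probability that $\la$ contains a given square
of nonnegative content turns out to be the distribution function of one
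eigenvalue of a $\beta$-Jacobi ensemble (Theorem \ref{T4}). Individual
rows can therefore be studied by the stochastic operators of random
matrix theory. As an application, we prove a central limit theorem for
a single row in the bulk of the Jack--Plancherel measure, for all
$\theta$ (Theorem \ref{T5}).

\subsection{}

For $\theta=1$, identities between random partitions and complex Wishart
matrices are well known, and we claim nothing new. The closest one is the
duality between discrete and continuous ensembles in \cite{BO3}. For
other $\theta$, the earlier identities of this kind that we know of
concern the extreme eigenvalues: see \cite{Co,Kh} for $\theta=\frac12$
and \cite{BF,FR,DEKV} for general $\theta$.

The proof has two ingredients. One is Kerov's raising operator, taken at
the value of its parameter for which it cannot add a given square. The
other is an extension to all $\theta$ of the radial part of a theorem of
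M.~Kashiwara and M.~Vergne \cite{KV} on Fourier transforms supported by
matrices of given signature.

\subsection{}

The results have the following limits. For irrational $\theta$, the
joint law of several rows is given by an operator formula, which is
neither a probabilistic model nor a closed expression like a determinant.
The matrix model concerns the degenerate series of $z$-measures. For the
principal series we have only the limit formula of Section \ref{unit}.

\section{The $z$-measures, Kerov's operator, and the matrix walk}

\subsection{Definition of the $z$-measures}

The square $\sq=(m,n)$ in row $m$ and column $n$ has content
$$
c(\sq)=(n-1)-\theta(m-1)\,.
$$
Thus $\sq\in\la$ means $\la_m\ge n$. Set
$(z)_\la=\prod_{\sq\in\la}(z+c(\sq))$ and
$$
H_\la=\prod_{\sq\in\la}(\mathrm{arm}+\theta\,\mathrm{leg}+1)\,,\quad
H'_\la=\prod_{\sq\in\la}(\mathrm{arm}+\theta\,\mathrm{leg}+\theta)\,.
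$$
The $z$-measure with parameters $z,z'$ and $\xi\in(0,1)$ is
\begin{equation}\label{zm}
\M(\la)=(1-\xi)^{zz'/\theta}\,\xi^{|\la|}\,
\frac{(z)_\la\,(z')_\la}{H_\la H'_\la}\,.
\end{equation}
Unless stated otherwise, we consider the degenerate series
$$
z=N\theta\,,\quad z'>(N-1)\theta\,,\quad N=1,2,\dots\,,
$$
in which $\M$ lives on partitions with at most $N$ rows. Put
$$
\ka=1+\theta(N-1)\,,\qquad a(\sq)=c(\sq)+\ka=n+\theta(N-m)\,.
$$
We call $a(\sq)$ the \emph{level} of $\sq$. In the first $N$ rows it is
at least $1$.

\subsection{Jack polynomials and Kerov's operator}

For a vector $x=(x_1,\dots,x_N)$ we write $\tr x=\sum x_i$ and
$\det(x)^s=\prod x_i^s$, with principal branches. Expressions like
$1+x$ and $1/x$ are taken coordinatewise, and $\Delta$ is the
Vandermonde determinant.

Let $P_\mu$ be the monic Jack polynomials in $N$ variables; the
parameter of \cite{M} is $1/\theta$. The rule
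$P_{\mu+1}(x)=\det(x)P_\mu(x)$ defines them for all signatures
$\mu=(\mu_1\ge\dots\ge\mu_N)\in\Z^N$. We use the following standard
facts, see Chapter VI of \cite{M}. The $P_\mu$ are triangular in the
dominance order, have nonnegative coefficients, and satisfy
$$
P_\mu(1/x)=P_{\mu^*}(x)\,,\quad \mu^*=(-\mu_N,\dots,-\mu_1)\,.
$$
They form an orthogonal basis of the space $L^2(\T^N)$ of symmetric
functions on the torus with the weight $|\Delta|^{2\theta}$. By the Pieri
rule, the product of $P_\mu$ and a symmetric polynomial involves only
$P_\nu$ with $\nu_i\ge\mu_i$ for all $i$. For partitions we have
$P_\la(1)=(N\theta)_\la/H'_\la$ and the Cauchy identity
\begin{equation}\label{cauchy}
\prod_{i\le N,\ j\le r}(1-s_jx_i)^{-\theta}=
\sum_{\ell(\nu)\le r}\frac{H'_\nu}{H_\nu}\,
P_\nu(s_1,\dots,s_r)\,P_\nu(x)\,,\quad r\le N\,.
\end{equation}

The operator
$$
\tfrac12\sum_i x_i^2\partial_i^2+
\theta\sum_{i\ne j}\frac{x_i^2}{x_i-x_j}\,\partial_i
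$$
multiplies $P_\la$ by $\sum_{\sq\in\la}(c(\sq)+\theta(N-1))$. Its
commutator with $\tr x$ is $\sum x_i^2\partial_i+\theta(N-1)\tr x$.
Hence, if $\tr x\cdot P_\la=\sum\varpi(\la,\sq)P_{\la+\sq}$, then
\begin{equation}\label{U}
U_z=\sum_i(x_i^2\partial_i+zx_i)\,,\qquad
U_zP_\la=\sum_\sq(z+c(\sq))\,\varpi(\la,\sq)\,P_{\la+\sq}\,.
\end{equation}
This is Kerov's operator $U$, compare \cite{O}. On formal power series
it generates the fractional linear transformations
\begin{equation}\label{expU}
e^{sU_z}F(x)=\det(1-sx)^{-z}\,F\Big(\frac{x}{1-sx}\Big)\,.
\end{equation}

Let $\Pi_\sq$ be the operator on symmetric formal series which keeps
the terms $P_\la$ with $\sq\in\la$ and deletes the others. If
$z=-c(\sq)$, then $U_z$ never adds the square $\sq$. Therefore
\begin{equation}\label{comm}
[\,U_{-c(\sq)}\,,\,\Pi_\sq\,]=0\,.
\end{equation}

\subsection{The Bessel function and the measures $\M_A$}

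A \emph{spectrum} is a vector $y\in\R^N$ with $y_1\le\dots\le y_N$.
Functions of spectra are identified with symmetric functions on $\R^N$.
Let $\cL$ be the $L^2$ space on spectra for the measure
$\omega(dy)=|\Delta(y)|^{2\theta}dy$. The Bessel function
$$
B(x,y)=\sum_\la\frac{P_\la(x)\,P_\la(y)}{H_\la\,P_\la(1)}
$$
is the symmetrized Dunkl kernel of type $A$, see \cite{OO,BaF}. It is
entire and satisfies $B(x+s,y)=e^{s\tr y}B(x,y)$ for scalar $s$. For real
$y$ it is bounded by a constant times
$\max_{\pi}\exp\sum y_i\operatorname{Re}x_{\pi(i)}$, where $\pi$ runs
over permutations. The transform
$$
\widehat f(u)=\int B(-u,y)\,f(y)\,\omega(dy)\,,\quad u\in i\R^N\,,
$$
preserves the Schwartz space and is a multiple of a unitary map from
$\cL$ onto the same space on $i\R^N$, see \cite{dJ}. We apply it to
finite measures too. A finite measure whose transform is square
integrable has a density in $\cL$, with which we identify it.

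For $a>\ka-1$ let $R_a(dy)=\mathrm{const}\cdot\det(y)^{a-\ka}\omega(dy)$
on positive spectra, normalized so that $e^{-\tr y}R_a(dy)$ has mass $1$.
This probability measure is the $\beta$-Laguerre ensemble of shape $a$.
It has a bidiagonal model with independent entries \cite{DE}. For
$\operatorname{Re}x_i>0$ one has \cite{BaF,BR}
\begin{equation}\label{lap}
\int B(-x,y)\,P_\la(y)\,R_a(dy)=(a)_\la\,P_\la(1/x)\,\det(x)^{-a}\,.
\end{equation}

To a positive spectrum $A$ we associate the probability measure
$$
\M_A(\la)=e^{-\tr A}\,P_\la(A)/H_\la\,.
$$
For a finite signed measure $\psi$ on positive spectra set
$\M_\psi=\int\M_A\,\psi(dA)$. Formula \eqref{lap} with all
$x_i=1/(1-\xi)$ shows that
\begin{equation}\label{mix}
\M=\M_{\psi_0}\,,\quad\text{where $\psi_0$ is the law of $bY$}\,,\quad
b=\frac\xi{1-\xi}\,,
\end{equation}
and $Y$ is Laguerre of shape $z'$. Since
$B(v-1,A)=e^{-\tr A}B(v,A)$, we have
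\begin{equation}\label{gen}
\widehat\psi(1-v)=\sum_\la\M_\psi(\la)\,\frac{P_\la(v)}{P_\la(1)}\,.
\end{equation}
If $e^{\ep\tr A}$ is $|\psi|$-integrable, this series converges
absolutely and uniformly for $|v_i|\le1+\ep$.

\subsection{The matrix walk}

For $r\in\R_{\ge0}^N$ let $y\oplus r$ and $y\ominus r$ be the spectra of
the matrices $\diag(y)\pm gg^T$, where $g_i=\sqrt{r_i}$. Let $\zeta$ be
a vector of independent gamma variables of shape $\theta$. Rank-one
perturbations with these weights were studied in \cite{FR}. We need a
known eigenrelation for them, and we include its proof.

\begin{Lemma}\label{L1}
For $\gamma>0$ and $u\in i\R^N$,
$$
\E\,B(-u,y\ominus\gamma\zeta)=\det(1-\gamma u)^{-\theta}\,B(-u,y)\,.
$$
\end{Lemma}

\begin{proof}
Let $(\eta_0,\dots,\eta_N)$ be Dirichlet with all parameters $\theta$.
The integral formula for Jack polynomials \cite{OO}, written in the
Dixon--Anderson form \cite{FR}, says that the Bessel function in $N+1$
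variables satisfies
$$
B\big((x,0),(y,y_0)\big)=\E\,B(x,y')\,,
$$
where $y'$ consists of the zeros of $\sum_i\eta_i\prod_{j\ne i}(s-y_j)$.
For large $y_0=L$ this polynomial equals
$\prod_{j\ge1}(s-y_j)\,\big(1-\sum_{i\ge1}\eta_i\frac{L-y_i}{s-y_i}\big)$.
Thus $y'=y\oplus(L-y)\eta$, with $\eta=(\eta_1,\dots,\eta_N)$. Take all
$x_i<0$ and apply the same formula to
$$
B\big((x,0),(y,L)\big)=e^{L\tr x}\,B\big((y-L,0),(x,0)\big)\,.
$$
This gives
$$
\E\,B\big(x,y\oplus(L-y)\eta\big)=
\E\,e^{L\sum x_i\eta_i}\,B\big(y,x\oplus(-x\eta)\big)\,.
$$
Put $\eta=r/L$, multiply by $L^{N\theta}$, and let $L\to\infty$. Both
integrands are $O(e^{-\ep\tr r})$, so the region $\eta_0<\frac12$ is
negligible and dominated convergence applies to the rest. We get
$$
\int B(x,y\oplus r)\,\det(r)^{\theta-1}dr=
\Gamma(\theta)^N\det(-x)^{-\theta}B(x,y)\,.
$$
This extends analytically to $\operatorname{Re}x_i<0$. Now take
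$x=u-1/\gamma$ and replace $y$ by $-y$.
\end{proof}

The \emph{matrix walk} started at a positive spectrum $A$ is
$$
A^{(0)}=A\,,\qquad A^{(j)}=A^{(j-1)}\ominus\zeta^{(j)}\,,
$$
with independent copies $\zeta^{(j)}$ of $\zeta$. For
$\theta=\frac12,1,2$, invariance of the Gaussian law identifies it with
the sequence of spectra of $A-g_1g_1^*-\dots-g_jg_j^*$. Here the $g_j$
are real, complex, or quaternion Gaussian vectors with entries of mean
square $\theta$.

By interlacing, each step either preserves the number of positive
eigenvalues or lowers it by one. Let $\tau_m$ be the last $j$ for which
this number is at least $m$. Then the numbers
$$
\sigma_m=\tau_m-(N-m)\,,\quad m=1,\dots,N\,,
$$
are nonnegative and weakly decreasing. We call $\sigma$ the
\emph{inertia record} of the walk. Our goal is to compare its law with
$\M_A$.

\section{$SL(2)$ and inertia}

\subsection{The Cayley transform and Jack polynomials}

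Let $\cL_m\subset\cL$ consist of the functions supported on spectra with
at least $m$ positive coordinates, and let $\chi_m$ be the orthogonal
projection onto $\cL_m$. We will diagonalize $\chi_m$ by Jack polynomials.

Put $w=(1-u)/(1+u)$. For $a\in\R$ and $F\in L^2(\T^N)$ define
$\cC_aF\in\cL$ by
\begin{equation}\label{cay}
\widehat{\cC_aF}(u)=\det(1+u)^{a-\ka}\,\det(1-u)^{-a}\,F(w)\,.
\end{equation}
On the imaginary axis we have $|1-u_i|=|1+u_i|$ and
$$
|\Delta(w)|^{2\theta}|dw|=\mathrm{const}\cdot
|\det(1+u)|^{-2\ka}\,|\Delta(u)|^{2\theta}|du|\,.
$$
Hence all the $\cC_a$ are unitary, once the measure on $\T^N$ is suitably
normalized.

If $F$ is a symmetric polynomial, then $F(w)$ is a linear combination of
the functions $P_\la(1/(1+u))$. By \eqref{lap} with $a=\ka$ and $x=1+u$,
\begin{equation}\label{base}
\cC_0F\in\cL_N\,.
\end{equation}
By uniform approximation, this remains true for symmetric $F$ holomorphic
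near the closed unit polydisc.

Let $T_\gamma$ be the contraction of $\cL$ which multiplies transforms by
$\det(1-\gamma u)^{-\theta}$. By Lemma \ref{L1}, it acts on integrable
densities as the random step $y\mapsto y\ominus\gamma\zeta$. These
densities are dense in $\cL_k$, so interlacing gives
\begin{equation}\label{step}
T_\gamma\,\cL_k\subset\cL_{k-1}\,.
\end{equation}

Now fix $m$, and put $r=N-m$ and $a=\theta r$. For
$s_1,\dots,s_r\in(-1,1)$ consider
$$
K_s(w)=\prod_{i,j}(1-s_j/w_i)^{-\theta}
=\mathrm{const}\cdot\det(1-u)^{a}\prod_{j=1}^r\det(1-\gamma_ju)^{-\theta}\,,
$$
where $\gamma_j=(1+s_j)/(1-s_j)$. Let $F$ be a symmetric polynomial and
$0<\ep<1$. Multiplying the transform of $\cC_a(FK_s)$ by
$\det(1+\ep u)^{-a}$, we get a multiple of the transform of
$$
T_{\gamma_1}\cdots T_{\gamma_r}\,\cC_0(FE_\ep)\,,\qquad
E_\ep=\det\Big(\frac{1+u}{1+\ep u}\Big)^a
=\det\Big(\frac2{1+\ep+(1-\ep)w}\Big)^a\,.
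$$
This vector lies in $\cL_m$ by \eqref{base} and \eqref{step}. Letting
$\ep\to0$, we find that $\cC_a(FK_s)\in\cL_m$. Expand in $s$ by
\eqref{cauchy}. Since the $P_\nu(s)$ are linearly independent,
\begin{equation}\label{prod}
\cC_a(P_\la P_{\nu^*})\in\cL_m
\end{equation}
for all partitions $\la$ and $\nu$ with $\ell(\nu)\le r$.

The products in \eqref{prod} span the same space as the $P_\mu$ with
$\mu_m\ge0$. Indeed, $\nu^*_m=0$, so they belong to that space by the
Pieri rule. Conversely, let $\mu_m\ge0$ and take $\la=\max(\mu,0)$,
$\nu^*=\min(\mu,0)$. Then $P_\la P_{\nu^*}$ equals $P_\mu$ plus terms
lower in the dominance order, and induction applies. We conclude that
\begin{equation}\label{half}
\cC_{n+\theta(N-m)}\,P_\mu\in\cL_m\quad\text{if}\quad\mu_m\ge n\,,
\end{equation}
first for $n=0$, and then for all $n\in\Z$, because
$\cC_{a+1}P_{\mu+1}=\cC_aP_\mu$.

Finally, let $a=n+\theta(N-m)$ and $\mu_m<n$. The reflection
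$y\mapsto-y$ acts by $u\mapsto-u$ and $w\mapsto1/w$, so it takes
$\cC_aP_\mu$ to $\cC_{\ka-a}P_{\mu^*}$. With $m'=N+1-m$ we have
$$
\ka-a=(1-n)+\theta(N-m')\,,\qquad\mu^*_{m'}\ge1-n\,.
$$
By \eqref{half}, the function $\cC_aP_\mu$ is supported on spectra with
at least $m'$ negative coordinates, hence with fewer than $m$ positive
ones. This proves

\begin{Theorem}\label{T1}
Let $\theta>0$, $1\le m\le N$, $n\in\Z$, and $a=n+\theta(N-m)$. Then for
every signature $\mu$
$$
\chi_m\,\cC_aP_\mu=
\begin{cases}\cC_aP_\mu\,,&\mu_m\ge n\,,\\0\,,&\mu_m<n\,.\end{cases}
$$
\end{Theorem}

\subsection{Remarks}

\subsubsection{The classical values of $\theta$}

For $\theta=\frac12,1,2$, the map $\cC_a$ passes from the compact picture
of a degenerate principal series to its Fourier picture, on invariant
functions. At reducible points the constituents are described both by
inequalities on highest weights and by signatures of matrices, see
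\cite{KV,Sa}. For general $\theta$ the large group is absent, but its
subgroup $SL(2)$ still acts.

\subsubsection{Unitarity and the principal series}\label{unit}

Any unit vector $F\in L^2(\T^N)$ defines a probability measure
$|(F,P_\mu)|^2/\|P_\mu\|^2$ on signatures. Let $V^\delta$ be the unitary
multiplier $\det(1+u)^\delta\det(1-u)^{-\delta}$, so that
$V^\delta\cC_a=\cC_{a+\delta}$. With $a_j=n_j+\theta(N-m_j)$, Theorem
\ref{T1} gives
\begin{equation}\label{norm}
\Prob\{\mu_{m_j}\ge n_j,\ j\le k\}=
\big\|\chi_{m_k}V^{a_k-a_{k-1}}\cdots\chi_{m_2}V^{a_2-a_1}
\chi_{m_1}\cC_{a_1}F\big\|^2\,.
\end{equation}
Take $F$ proportional to $e^{\sqrt\xi\,U_z}1$, with $z$ complex. By
\eqref{U} and the norm formula \cite[VI.10]{M}, the measure is
proportional to \eqref{zm} with $z'=\bar z$, multiplied by
$$
\frac{(N\theta)_\la}{(\ka)_\la}=
\prod_{\sq\in\la}\Big(1+\frac{\theta-1}{a(\sq)}\Big)\,,
\qquad \ell(\la)\le N\,.
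$$
This factor tends to $1$ as $N\to\infty$. It is at most
$\exp(\mathrm{const}\sqrt{|\la|})$ uniformly in $N$, because at most $j$
squares have $n+N-m=j$. So the limit of \eqref{norm} gives the joint law
of the rows in the principal series.

\subsection{The spaces $\cH_a$}

Let $\cH\subset L^2(\T^N)$ be the closed span of the $P_\la$ indexed by
partitions, and let $\cH_a=\cC_a\cH$. We regard the expansion of
$F\in\cH$ in the $P_\la$ also as a formal power series. Put $v=1-u$, so
that $w=v/(2-v)$. To $f=\cC_aF\in\cH_a$ we attach the formal series
\begin{equation}\label{ser}
[f]_a(v)=\det(2-v)^{a-\ka}\,F\Big(\frac v{2-v}\Big)\,.
\end{equation}
By \eqref{cay}, it plays the role of the Taylor series of
$\det(v)^a\widehat f$ at $v=0$. For $\delta\ge0$, let $S^\delta$ be the
operator which multiplies transforms by $\det(1-u)^{-\delta}$. Thus
$S^\theta=T_1$ is one step of the matrix walk.

\begin{Lemma}\label{L2}
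Let $f\in\cH_a$.
\begin{enumerate}
\item[\rm(i)] If $\delta\ge0$, then $S^\delta f\in\cH_{a+\delta}$ and
$[S^\delta f]_{a+\delta}=[f]_a$.
\item[\rm(ii)] If $\sq=(m,n)$ has level $a$ and $m\le N$, then
$\chi_mf\in\cH_a$ and $[\chi_mf]_a=\Pi_\sq[f]_a$.
\item[\rm(iii)] If $[f]_a$ converges in a polydisc of radius greater than
$1$, then its sum equals $\det(v)^a\,\widehat f(u)$ for almost all
$u\in i\R^N$ near $0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We have
$S^\delta\cC_aF=\cC_{a+\delta}\big(\det(\frac{1+w}2)^\delta F\big)$. The
factor $\det(\frac{1+w}2)^\delta$ is a uniform limit of symmetric
polynomials on the closed polydisc. So multiplication by it preserves
$\cH$ and agrees with multiplication of formal series. It remains to use
$\frac{1+w}2=\frac1{2-v}$.

(ii) Theorem \ref{T1} gives $\chi_m\cC_aF=\cC_a\Pi_\sq F$. Since
$a-\ka=c(\sq)$, formula \eqref{expU} shows that
$$
[\cC_aF]_a=2^{Nc(\sq)}\exp\big(\tfrac12U_{-c(\sq)}\big)\,\widetilde F\,,
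\qquad \widetilde F(v)=F(v/2)\,.
$$
By \eqref{comm}, this transformation of $F$ commutes with $\Pi_\sq$.

(iii) Let $G$ be the sum of the series. The function
$$
F^\circ(w)=\det\Big(\frac{1+w}2\Big)^{a-\ka}G\Big(\frac{2w}{1+w}\Big)
$$
is holomorphic near the segment from $0$ to $(1,\dots,1)$. Its Taylor
series at $0$ has the same homogeneous components $F_k$ as $F$. These are
orthogonal, so $\sum|F_k(w)|^2<\infty$ for almost all $w\in\T^N$. For
such $w$ close to $(1,\dots,1)$, analytic continuation in $r$ gives
$\sum r^kF_k(w)=F^\circ(rw)$ for $0\le r<1$. As $r\to1$, the left-hand
side tends to $F$ in $L^2$. Hence $F=F^\circ$ almost everywhere near
$(1,\dots,1)$.
\end{proof}

Call a finite signed measure $\psi$ on positive spectra
\emph{$a$-regular} if $e^{\ep\tr A}$ is $|\psi|$-integrable for some
$\ep>0$ and the function
$$
F(w)=\det(1+u)^{\ka-a}\,\widehat\psi(u)
$$
is bounded for $\operatorname{Re}u_i\ge0$. Then $F$ is bounded and
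holomorphic in the unit polydisc, and $F(rw)\to F(w)$ almost everywhere
on the torus as $r\to1$. So $F\in\cH$, and its formal series is its
Taylor series. In other words,
\begin{equation}\label{start}
S^a\psi\in\cH_a\,,\qquad[S^a\psi]_a=\widehat\psi(1-v)\,.
\end{equation}

We need two examples. The point mass at $(1,\dots,1)$ has transform
$e^{-\tr u}$ and is $a$-regular for $a\ge\ka$. Next, let $Q$ be a
symmetric polynomial and $\psi_0$ as in \eqref{mix}. By \eqref{lap}, the
transform of $Q\psi_0$ is $\det(1+bu)^{-z'}$ times a polynomial in
$1/(1+bu)$. Since $z'>\ka-1$, this measure is $a$-regular for all $a\ge1$.

\subsection{Correlation functions}

For a set $X=\{\sq_1,\dots,\sq_k\}$ of squares in the first $N$ rows, put
$$
\rho_\psi(X)=\M_\psi\big(\{\la:\ X\subset\la\}\big)\,.
$$
These numbers determine $\M_\psi$. The usual correlation functions of the
configuration $\{\la_i-\theta i\}$ are finite linear combinations of them.
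Let $\sq_j$ lie in row $m_j$ and have level $a_j$, and order the squares
so that $a_1\le\dots\le a_k$.

Start from \eqref{start} and apply parts (ii) and (i) of Lemma \ref{L2}
alternately. Each $\chi_{m_j}$ deletes from \eqref{gen} the partitions
which do not contain $\sq_j$, and the operators $S^\delta$ leave the
series unchanged. The remaining series converges in a polydisc of radius
greater than $1$, so part (iii) yields

\begin{Theorem}\label{T2}
Let $\theta>0$, let $\psi$ be $a_1$-regular, and put
$$
f=\chi_{m_k}\,S^{a_k-a_{k-1}}\cdots\chi_{m_2}\,S^{a_2-a_1}\,
\chi_{m_1}\,S^{a_1}\,\psi\,.
$$
Then, almost everywhere near $u=0$,
\begin{equation}\label{main}
\widehat f(u)=\det(1-u)^{-a_k}\sum_{\la\supset X}
\M_\psi(\la)\,\frac{P_\la(1-u)}{P_\la(1)}\,.
\end{equation}
In particular, $\rho_\psi(X)=\widehat f(0)$, where the value at $0$ is
defined by continuity. The choice $\psi=\psi_0$ gives the $z$-measure.
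\end{Theorem}

Suppose now that all the $a_j$ are integer multiples of $\theta$. By
Lemma \ref{L1}, $f$ is then the law of $A^{(a_k/\theta)}$, for the walk
started from $\psi$ and restricted to the event
$$
\mathcal E=\{\tau_{m_j}\ge a_j/\theta,\ \ j=1,\dots,k\}\,.
$$
The transform of this finite measure is continuous, and its value at $0$
is the total mass. Taking $\psi=Q\psi_0$, we find
$$
\int\Big(\Prob_A(\mathcal E)-\M_A\{X\subset\la\}\Big)\,Q(A)\,\psi_0(dA)=0
$$
for all symmetric polynomials $Q$. These are dense in $L^2(\psi_0)$,
because $\psi_0$ has an exponential moment. So the two probabilities
agree for almost all $A$.

Both are continuous in $A$. Indeed, the walk depends continuously on $A$
for fixed $\zeta^{(j)}$, and almost surely it never has a zero eigenvalue,
since $\det(y\ominus\zeta)=\det(y)\,(1-\sum\zeta_i/y_i)$. Hence they
agree for all positive $A$.

If $\theta=p/q$, the square $(m,pj)$ has level $\theta(qj+N-m)$. So the
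events $\la_m\ge pj$ have the same joint law as the events
$\sigma_m\ge qj$. We have arrived at the matrix model.

\begin{Theorem}\label{T3}
Let $\theta=p/q$ with positive integers $p,q$. Let $\sigma$ be the
inertia record of the matrix walk started at a positive spectrum $A$, and
let $\la$ have law $\M_A$. Then the random vectors
$$
\big(\lfloor\la_m/p\rfloor\big)_{m=1}^N
\qquad\text{and}\qquad
\big(\lfloor\sigma_m/q\rfloor\big)_{m=1}^N
$$
have the same law. If the walk starts at $\frac\xi{1-\xi}Y$, with $Y$
Laguerre of shape $z'$, the same holds for $\la$ distributed by the
$z$-measure with parameters $N\theta,z',\xi$.
\end{Theorem}

For a single square no rationality is needed. Let $c(\sq)\ge0$ and
$a=a(\sq)$, and let $\psi$ be the point mass at $(1,\dots,1)$. By
\eqref{lap}, $S^a\psi$ is the law of $1-Y$ with $Y$ Laguerre of shape $a$.
Thus \eqref{main} is the identity \eqref{wish} below, at the points
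$A=1-u$ with $u\in i\R^N$ near $0$. Both sides of \eqref{wish} are
holomorphic for $\operatorname{Re}A_i>0$, so it holds for all positive $A$.

Now integrate \eqref{wish} against $\psi_0(dA)$. By \eqref{lap}, $y$
acquires a probability density proportional to
$\det(y)^{c(\sq)}\det(1+by)^{-a-z'}|\Delta(y)|^{2\theta}$. The
substitution $x=by/(1+by)$ takes this density to \eqref{jac}, and the
threshold $1$ to $\xi$. This proves

\begin{Theorem}\label{T4}
Let $\theta>0$, $m\le N$, and $c=n-1-\theta(m-1)\ge0$. Put $a=c+\ka$. For
every positive spectrum $A$,
\begin{equation}\label{wish}
e^{-\tr A}\sum_{\la_m\ge n}\frac{P_\la(A)}{H_\la}=
\det(A)^a\int_{y_m<1}B(-A,y)\,R_a(dy)\,.
\end{equation}
For the $z$-measure we have $\M\{\la_m\ge n\}=\Prob\{x_m<\xi\}$, where
$x_1<\dots<x_N$ is the $\beta$-Jacobi ensemble on $[0,1]$ with density
proportional to
\begin{equation}\label{jac}
|\Delta(x)|^{2\theta}\,\prod_ix_i^{c}\,(1-x_i)^{z'-\theta(N-1)-1}\,.
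\end{equation}
\end{Theorem}

The right-hand side of \eqref{wish} is the distribution function of the
$m$th smallest eigenvalue of the $\beta$-Wishart ensemble with covariance
$A^{-1}$. At $\theta=\frac12$, the cases $m=1$ and $m=N$ follow from the
formulas of Khatri \cite{Kh} and Constantine \cite{Co}.

\subsection{Plancherel analogs}

Take $A=(t/N,\dots,t/N)$ and let $N\to\infty$. Then $\M_A$ converges
pointwise, hence in total variation, to the Poissonized Jack--Plancherel
measure
$$
\cP_t(\la)=e^{-t}\,\frac{(\theta t)^{|\la|}}{H_\la H'_\la}\,.
$$
Under $\cP_t$ the size $|\la|$ is Poisson with mean $t$, and conditioning
on it gives the Jack--Plancherel measure. Transposition of diagrams
replaces $\theta$ by $1/\theta$ and $c$ by $-c/\theta$.

We recall the results of Ram\'\i rez and Rider \cite{RR}. Let $c>-1$ and
$\alpha=(c+1)/\theta-1$. If $Y$ is Laguerre of shape $c+\ka$, then $NY_m$
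converges in law to $\theta\Lambda_m$, where $\Lambda_1<\Lambda_2<\dots$
are the eigenvalues of the stochastic Bessel operator with parameters
$2\theta,\alpha$. For $\alpha\ge0$, the number $Z(\alpha,\ell)$ of these
eigenvalues below $\ell$ has the law of the number of explosions of
\begin{equation}\label{ric}
dJ=\sqrt{2/\theta}\;J\,dW+
\big((\alpha+1/\theta)J-J^2-\ell e^{-x}\big)\,dx\,,\quad x\ge0\,.
\end{equation}
Here $W$ is a Brownian motion, and $J$ starts at $+\infty$ and restarts
there after each explosion to $-\infty$. As $\alpha\to\infty$, the variable
$(\Lambda_m-\alpha^2/4)/(\alpha/2)^{4/3}$ converges in law to the $m$th
eigenvalue of the stochastic Airy operator, whose spectrum is discrete and
bounded below; see also \cite{DLV}.

Passing to the limit in \eqref{wish}, and using continuity of the left-hand
side in $t$, we get the exact identity
\begin{equation}\label{hard}
\cP_t\{\la_m\ge n\}=\Prob\{Z(\alpha,t/\theta)\ge m\}\,,\qquad
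\alpha=\frac n\theta-m\,,
\end{equation}
for all squares of nonnegative content. Transposition covers the other
squares. Write
$$
h_t(c)=\frac2\pi\sqrt{t/\theta}\;(\sin\phi-\phi\cos\phi)\,,
\qquad c=2\sqrt{\theta t}\,\cos\phi\,,\quad0<\phi<\pi\,.
$$
The equation $m=h_t(c)$ describes the limit shape of $\la$.

\begin{Theorem}\label{T5}
Let $\theta>0$. Let $\la$ have law $\cP_t$, or the Jack--Plancherel law on
partitions of $t$. Let $m=h_t(c)$ be an integer depending on $t$, such that
the corresponding $\phi$ stays in a compact subset of $(0,\pi)$. Then
$$
\frac{2\phi}{\sqrt{\theta\log t}}\;\big(\la_m-\theta m-c\big)
$$
converges in law to a standard Gaussian variable as $t\to\infty$.
\end{Theorem}

For $\theta=1$ this is the theorem of Bogachev and Su \cite{BS}. We deduce
it from a central limit theorem for \eqref{ric}. The proof of the latter is
the usual averaging of a Pr\"ufer phase, carried up to the turning point;
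compare \cite{H} for fixed $\alpha$.

\begin{Lemma}\label{L3}
Let $\alpha=2\sqrt\ell\cos\phi\to\infty$, with $\phi\in(0,\pi/2)$ bounded
away from $0$. Then
$$
\frac{\pi Z(\alpha,\ell)-2\sqrt\ell\,(\sin\phi-\phi\cos\phi)}
{\sqrt{(\log\ell)/(4\theta)}}
$$
converges in law to a standard Gaussian variable.
\end{Lemma}

\begin{proof}
Put $x_0=\log(4\ell/\alpha^2)$, $s=x_0-x$, and $x_1=x_0-\alpha^{-2/3}$. For
$x\le x_1$ write
$$
J=\frac\alpha2+\Omega\cot\vartheta\,,\qquad
\Omega=\frac\alpha2\sqrt{e^s-1}\,,
$$
with $\vartheta$ continuous and $\vartheta(0)=0$. It\^o's formula gives
$$
d\vartheta=(\Omega+D)\,dx-\sqrt{2/\theta}\;g\,dW\,,
$$
where
$$
g=\frac{\sin^2\vartheta}{\sqrt{e^s-1}}+\sin\vartheta\cos\vartheta\,,\qquad
D=\frac{\Omega'}\Omega\sin\vartheta\cos\vartheta+
\frac1\theta\,g\,\partial_\vartheta g\,.
$$
Explosions are passages of $\vartheta$ through $\pi\Z$, and all of these go
upward. So there are $\vartheta(x_1)/\pi+O(1)$ explosions before $x_1$.

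Explosions of two solutions of \eqref{ric} interlace. Hence the number of
explosions after $x_1$ is stochastically at most
$1+Z(\alpha,\ell e^{-x_1})$. This is tight by the Airy limit, since
$\ell e^{-x_1}=\alpha^2/4+O(\alpha^{4/3})$.

Both $D$ and $g^2$ are trigonometric polynomials in $\vartheta$. Their
constant terms are $0$ and $\frac38(e^s-1)^{-1}+\frac18$. With
$\varrho=1+1/s$, each coefficient $f(x)$ satisfies $f=O(\varrho)$ and
$f'=O(\varrho^2)$. For $k\ne0$ we therefore have
$$
d\big(fe^{ik\vartheta}/\Omega\big)=ikf\,e^{ik\vartheta}\,dx+
O(\varrho^2/\Omega)\,dx+O(\varrho^{3/2}/\Omega)\,dW\,.
$$
On the range $s\ge\alpha^{-2/3}$, the quantities $\sup\varrho/\Omega$,
$\int\varrho^2\Omega^{-1}ds$, and $\int\varrho^3\Omega^{-2}ds$ are bounded
uniformly in $\alpha\ge1$. So $\int_0^{x_1}fe^{ik\vartheta}dx$ is bounded
in $L^2$.

It follows that $\vartheta(x_1)$ is the sum of a tight term, the number
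$$
\int_0^{x_1}\Omega\,dx=2\sqrt\ell\,(\sin\phi-\phi\cos\phi)+O(1)\,,
$$
and a continuous martingale. Up to a tight term, the quadratic variation of
the martingale is
$$
\frac2\theta\int_{\alpha^{-2/3}}^{x_0}
\Big(\frac3{8(e^s-1)}+\frac18\Big)ds=
\frac2\theta\Big(\frac{\log\alpha}4+\frac{x_0}8\Big)+O(1)=
\frac{\log\ell}{4\theta}+O(1)\,.
$$
The martingale central limit theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $\Phi$ be the standard Gaussian distribution function. We claim that
\begin{equation}\label{box}
\Prob\{\la_m\ge n\}=
\Phi\bigg(\frac{2\pi\sqrt\theta\,\big(h_t(c(\sq))-m\big)}{\sqrt{\log t}}\bigg)
+o(1)\,,
\end{equation}
uniformly over squares $\sq=(m,n)$ with
$|c(\sq)|\le(2-\ep)\sqrt{\theta t}$. We use
$$
\partial_ch_t=-\frac\phi{\pi\theta}\,,\qquad
\partial_th_t=\frac{\sin\phi}{\pi\sqrt{\theta t}}\,.
$$

Consider $\cP_t$ first. For $c(\sq)\ge(\log t)^{1/4}$ the claim follows from
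\eqref{hard} and Lemma \ref{L3}. Transposition replaces $h_t(c)$ by
$\theta h_t(c)+c$, and so it replaces $h_t(c)-m$ by
$\theta(h_t(c)-m)+\theta-1$. This gives the claim for
$c(\sq)\le-(\log t)^{1/4}$. The remaining squares are handled by
monotonicity in $n$, since a change of $n$ by $O((\log t)^{1/4})$ changes the
right-hand side of \eqref{box} by $o(1)$.

The Jack--Plancherel measures of all sizes are the marginals of one growth
process \cite{Ke}. So, with probability $1-o(1)$, the diagram of size $t$
lies between the Poissonized diagrams with means
$t\pm\sqrt t\,(\log t)^{1/4}$. This change of $t$ again changes the
right-hand side of \eqref{box} by $o(1)$. The claim is proved in both cases.

Finally, let $m$ and $c$ be as in the theorem, fix $x\in\R$, and take
$$
n=\Big\lceil\theta m+c+\frac{x\sqrt{\theta\log t}}{2\phi}\,\Big\rceil\,.
$$
Then the argument of $\Phi$ in \eqref{box} tends to $-x$, as required.
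\end{proof}

\end{document}
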